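\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dist}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\AVR}{\mathrm{AVR}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\vol}{vol}

\title[Isoperimetric regions in Calabi--Yau manifolds]{Large isoperimetric regions in Calabi--Yau manifolds with Euclidean volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete Ricci-flat K\"ahler manifold with Euclidean volume growth and $\partial\bar\partial$-exact K\"ahler form has isoperimetric regions of every large volume. Nothing is assumed on its asymptotic cone, which may be singular and may split a line. Existence also holds on every complete hyperk\"ahler manifold with Euclidean volume growth.

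The main step is a splitting theorem at infinity. Either the manifold splits a line, or the volume ratio of all far away balls of polynomially large radius exceeds the asymptotic volume ratio by a fixed amount.

The proof combines the theory of Donaldson and Sun, the closedness of orbits of unipotent groups, and a Liouville theorem of Chiu.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^m,g)$ be a complete Riemannian manifold with distance $\dist$, volume measure $\vol$ and perimeter $P$. Its \emph{isoperimetric profile} is
\[
I(V):=\inf\{P(E):E\subset M,\ \vol(E)=V\},
\]
and a set attaining the infimum is an \emph{isoperimetric region}. On a noncompact manifold minimizing sequences can drift to infinity, and such regions need not exist.

Assume $\ric\ge0$, and let $v_m$ be the volume of the unit ball of $\R^m$. By the Bishop--Gromov theorem the ratio
\[
\Theta(x,r):=\frac{\vol(B_r(x))}{v_mr^m}
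\]
is nonincreasing in $r$. Its limit $\AVR(M)$ as $r\to\infty$ does not depend on $x$, and $M$ has \emph{Euclidean volume growth} if $\AVR(M)>0$.

Under nonnegative curvature, existence is known for surfaces \cite{Rit}, for cones \cite{MR}, and under suitable hypotheses on the limits at infinity \cite{MN,AFP}. Asymptotically conical manifolds are treated in \cite{CEV}. Antonelli, Bru\`e, Fogagnolo and Pozzetta \cite{ABFP} considered $M=\R^k\times N$ with $\ric\ge0$ and Euclidean volume growth. They proved existence for large volumes when no asymptotic cone of $N$ splits a line, which covers nonnegative sectional curvature. Their result was extended to nonsmooth spaces in \cite{APPS2}. Existence may fail for small volumes \cite{AG}, and uniqueness under quadratic curvature decay is studied in \cite{APS}.

It is asked in \cite{ABFP} whether $\ric\ge0$ and Euclidean volume growth suffice for large volumes, see also \cite[Question 7]{Ant}. The difficulty is that an asymptotic cone can split a line while the manifold does not. The Einstein equation does not remove it: the Ricci-flat K\"ahler metrics on $\C^n$, $n\ge3$, of Li \cite{Li}, Conlon--Rochon \cite{CR} and Sz\'ekelyhidi \cite{Sz19} behave in exactly this way.

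\subsection{Main existence results}

By a \emph{Calabi--Yau manifold} we mean a complete connected Ricci-flat K\"ahler manifold. We call it \emph{exact} if its K\"ahler form is $i\partial\bar\partial\varphi$ for a smooth function $\varphi$. This is automatic on $\C^n$, and on any Stein manifold with $H^2(M,\R)=0$.

\begin{thm}\label{thm:main}
Let $M$ be an exact Calabi--Yau manifold with Euclidean volume growth. Then there is $V_0>0$ such that $M$ has an isoperimetric region of every volume $V\ge V_0$.

Moreover, write $M=\R^k\times N$, where $N$ does not split a line, and fix $o\in N$. There is $\alpha>0$ such that every isoperimetric region of volume $V\ge V_0$ lies within distance $V^\alpha$ of $\R^k\times\{o\}$.
\end{thm}

There is no hypothesis on the curvature tensor, on the singularities of the asymptotic cone, or on the rate of convergence to it. In the hyperk\"ahler case exactness is not needed, for a simpler reason.

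\begin{thm}\label{thm:hk}
Let $M$ be a complete hyperk\"ahler manifold with Euclidean volume growth. If an asymptotic cone of $M$ splits a line, then so does $M$. In all cases, $M$ has isoperimetric regions of every sufficiently large volume.
\end{thm}

\subsection{A splitting theorem at infinity}

Under nonnegative sectional curvature, existence rests on the fact that a splitting of the cone is inherited by the manifold \cite[Theorem 4.6]{ABFP}. The next theorem replaces this fact for Calabi--Yau manifolds. It is the core of the paper.

\begin{thm}\label{thm:gap}
Let $M$ be an exact Calabi--Yau manifold with Euclidean volume growth which does not split a line, and let $o\in M$. Then there are $\eps,\delta,s_0>0$ such that
\[
\Theta(x,r)\ge \AVR(M)+\eps\qquad\text{whenever }\ \dist(o,x)\ge s_0\ \text{ and }\ r\le\dist(o,x)^\delta .
\]
\end{thm}

A \emph{limit at infinity} of $M$ is a pointed measured Gromov--Hausdorff limit of $(M,\dist,\vol,x_j)$ with $x_j$ diverging.

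\begin{cor}\label{cor:split}
For an exact Calabi--Yau manifold $M$ with Euclidean volume growth the following are equivalent.
\begin{itemize}
\item[(i)] $M$ splits a line.
\item[(ii)] The isometry group of $M$ is noncompact.
\item[(iii)] The infimum of $\AVR(X)$ over the limits at infinity $X$ of $M$ is $\AVR(M)$.
\end{itemize}
\end{cor}

\subsection{Strategy of proof}

The following model serves only as motivation. Think of $M$ as a hypersurface $\{z_1^2+z_2^2+z_3^2=Q(w)\}$, $w\in\C^k$, where the polynomial $Q$ is a lower order perturbation of the cone $\{Q=0\}$ obtained for $Q\equiv0$. Seen from the point $w_0$, the manifold is close to this cone at a given scale if all coefficients of $Q(w_0+\cdot)$ are small for that scale. Translations form a unipotent group, and orbits of unipotent groups are closed. So these coefficients grow like a power of $|w_0|$, unless $Q$ is constant in some direction.

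In general we work with the ring $R$ of holomorphic functions of polynomial growth, filtered by the order of growth. Suppose that Theorem \ref{thm:gap} fails at a point $x$ with $s=\dist(o,x)$ large. Then $M$ is almost a cone with vertex $x$ at all scales larger than $s^{o(1)}$. We compare the $L^2$ norms around $x$ and around $o$ by going up to scale $s$ and down again. On the associated graded space they agree up to a factor $s^{o(1)}$, so they essentially differ by a unipotent change of basis $u$. This $u$ is as large as $s^{1-o(1)}$, yet the multiplication table of $R$ has size $s^{o(1)}$ in both bases. Closedness of the orbit then forces the multiplication table to have a nontrivial stabilizer. This produces a holomorphic vector field of sublinear growth, which is parallel by a theorem of Chiu \cite{Chiu}.

The holomorphic function theory comes from Donaldson and Sun \cite{DS}. Section \ref{sec:growth} consists of their arguments, run with a moving base point. Automorphisms and lower order deformations of the cone also play a central role in Sz\'ekelyhidi's uniqueness theorem \cite{Sz20}. To our knowledge, Theorem \ref{thm:gap} and the argument of Section \ref{sec:gap} are new.

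\subsection{Sharpness and limitations}

The radius $\dist(o,x)^\delta$ in Theorem \ref{thm:gap} cannot be replaced by $c\,\dist(o,x)$. Indeed, if the asymptotic cone splits a line, as in \cite{Li,CR,Sz19}, then $\Theta(x_j,c\,\dist(o,x_j))\to\AVR(M)$ along points that converge, after rescaling, to a second vertex. Theorem \ref{thm:gap} is also false if one only assumes $\ric\ge0$: the example of Kasue and Washio \cite{KW} discussed in \cite[Section 1.4]{ABFP} has a noncompact isometry group and does not split.

We do not settle the question of \cite{ABFP} for all metrics with $\ric\ge0$, nor for all Ricci-flat metrics. Exactness enters only through Theorem \ref{thm:DS}.

\subsection{Plan of the paper}

Section \ref{sec:prelim} states the results we quote. Section \ref{sec:growth} contains growth estimates for holomorphic functions, uniform in the base point. We prove Theorem \ref{thm:gap} and Corollary \ref{cor:split} in Section \ref{sec:gap}, and Theorems \ref{thm:main} and \ref{thm:hk} in Section \ref{sec:exist}.

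\section{Definitions and auxiliary results}\label{sec:prelim}

\subsection{The isoperimetric problem under nonnegative Ricci curvature}

\begin{thm}\label{thm:ABFP}
Let $M^m=\R^k\times N$ be complete, with $\ric\ge0$ and $\theta:=\AVR(M)>0$, and suppose that $N$ does not split a line.
\begin{itemize}
\item[(a)] \cite[Theorems 1.1 and 1.2]{ABFP} Isoperimetric regions exist for all large volumes if one of the following holds: no asymptotic cone of $N$ splits a line; or there is $\eps>0$ such that every limit of $M$ along points $(0,y_j)$, with $y_j$ diverging in $N$, has asymptotic volume ratio at least $\theta+\eps$.
\item[(b)] \cite[Corollary 3.6]{ABFP} $I(V)/V^{1-1/m}\to m(\theta v_m)^{1/m}$ as $V\to\infty$.
\item[(c)] \cite{APPS1} There is $C_0$ such that every isoperimetric region of volume $V$, taken in its open representative, has diameter at most $C_0V^{1/m}$.
\end{itemize}
\end{thm}

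\subsection{Almost conical balls}

From now on $M$ is a Calabi--Yau manifold of complex dimension $n$ with $\theta:=\AVR(M)>0$, and $o\in M$ is fixed. We set
\[
\|f\|_{x,r}:=\Big(\frac1{\vol(B_r(x))}\int_{B_r(x)}|f|^2\,d\vol\Big)^{1/2}.
\]
Since $\theta\le\Theta\le1$,
\begin{equation}\label{eq:incl}
\|f\|_{x,r}\le\theta^{-1/2}(r'/r)^n\|f\|_{x',r'}\qquad\text{if }B_r(x)\subset B_{r'}(x').
\end{equation}
The mean value inequality \cite{LS} and the gradient estimate \cite{CY} give, for harmonic and in particular for holomorphic $f$,
\begin{equation}\label{eq:mv}
\sup_{B_r(x)}\big(|f|+r|df|\big)\le c(n)\|f\|_{x,2r}.
\end{equation}

\begin{defn}
A pair $(x,\rho)$ is \emph{$\eps$-conical} if $\Theta(x,\eps\rho)\le\theta+\eps$. A sequence $(x_j,\rho_j)$ is \emph{conical} if its terms are $\eps_j$-conical with $\eps_j\to0$.
\end{defn}

If $(x,\rho)$ is $\eps$-conical, so is $(x,\rho')$ for every $\rho'\ge\rho$. The sequence $(o,\rho_j)$ is conical whenever $\rho_j\to\infty$.

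By \cite{CC}, along a subsequence of any conical sequence the spaces $(M,\rho_j^{-1}\dist,x_j)$ converge, together with their volume measures, to a metric cone $C$ with vertex $o_C$. The regular set of $C$ is open and dense. On it the metrics converge smoothly, and we always pass to a subsequence along which the complex structures converge too. We write $(x_j,\rho_j)\to C$ and call $C$ a \emph{limit cone}. The asymptotic cones of $M$ are those obtained for $x_j=o$ and $\rho_j\to\infty$. Convergence of functions is understood after rescaling, and $\|F\|_r$ denotes the averaged $L^2$ norm on $B_r(o_C)$.

\subsection{Holomorphic functions}

For $d\ge0$ let $R_d$ be the space of holomorphic functions $f$ on $M$ such that $|f|=O\big((1+\dist(o,\cdot))^{d+\eta}\big)$ for every $\eta>0$. Put
\[
R_{<d}:=\bigcup_{d'<d}R_{d'},\qquad R_{<0}:=\{0\},\qquad R:=\bigcup_dR_d .
\]
Clearly $R_aR_b\subset R_{a+b}$. On a limit cone $C$, let $H_d(C)$ be the space of holomorphic functions that are homogeneous of degree $d$.

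\begin{thm}[{Donaldson--Sun \cite[Sections 2, 3 and Appendix]{DS}}]\label{thm:DS}
Let $M$ be exact, and let $(x_j,\rho_j)\to C$.
\begin{itemize}
\item[(a)] $C$ is a normal affine variety with coordinate ring $\bigoplus_dH_d(C)$. Each $H_d(C)$ is finite dimensional, and $H_0(C)=\C$. The degrees $d$ with $H_d(C)\ne0$ form a discrete subset of $[0,\infty)$ and are algebraic numbers. Every holomorphic function on a ball $B_r(o_C)$ has an orthogonal expansion $F=\sum_dF_d$ with $F_d\in H_d(C)$.
\item[(b)] Let $r>0$. Holomorphic functions on $B_{r\rho_j}(x_j)$ with bounded norms $\|\cdot\|_{x_j,r\rho_j}$ subconverge locally uniformly to a holomorphic function on $B_r(o_C)$. Conversely, every element of $H_d(C)$ is the uniform limit of holomorphic functions on $B_{r\rho_j}(x_j)$.
\item[(c)] The algebra $R$ is finitely generated, and the natural map $M\to\operatorname{Spec}R$ is a biholomorphism.
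\end{itemize}
\end{thm}

The statements in \cite{DS} are phrased for limits of compact polarized manifolds, a hypothesis that serves to apply H\"ormander's estimate. Here the trivial bundle with weight $e^{-\varphi/\rho^2}$ polarizes every rescaling of $M$, and the estimate holds because $M$ is complete. In this form the theory is standard, see \cite[Section 3.4]{DS} and \cite{Sz20,SZ}. Note that a limit cone is its own tangent cone at the vertex.

The next theorem does not require exactness. It extends results of Conlon--Hein \cite{CH} and Hein--Sun \cite{HS} on cones with smooth link.

\begin{thm}[Chiu \cite{Chiu}]\label{thm:Chiu}
Let $M$ be a Calabi--Yau manifold with Euclidean volume growth.
\begin{itemize}
\item[(a)] A harmonic $1$-form on $M$ bounded by $c(1+\dist(o,\cdot))^s$, with $s<1$, is closed. A harmonic function on $M$ bounded by $c(1+\dist(o,\cdot))^s$, with $s<2$, is pluriharmonic.
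\item[(b)] On an asymptotic cone of $M$, a homogeneous harmonic function of degree less than $2$ is pluriharmonic on the regular set.
\end{itemize}
\end{thm}

Since $\theta>0$, the fundamental group of $M$ is finite \cite{And}. A parallel vector field is therefore the gradient of a function with vanishing Hessian. Hence $M$ splits a line if and only if it carries a nonzero parallel vector field.

\subsection{Orbits of unipotent groups}

\begin{lemma}\label{lem:unip}
Let a complex unipotent algebraic group $U$ act linearly and algebraically, on the right, on a finite dimensional normed space $W$. Let $\mu\in W$ have stabilizer $H$, and let $F$ be a regular function on $U$ with $F(hu)=F(u)$ for all $h\in H$. Then there are $c,L>0$ such that
\[
|F(u)|\le c\,(1+|\mu\cdot u|)^L\qquad\text{for all }u\in U.
\]
\end{lemma}

\begin{proof}
The orbit $\mu\cdot U$ is Zariski closed in $W$ by the Kostant--Rosenlicht theorem \cite{Ros}. In characteristic zero it is isomorphic to $H\backslash U$. So $F$ descends to a regular function on a closed subvariety of $W$, which is the restriction of a polynomial.
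\end{proof}

\section{Growth of holomorphic functions around a moving point}\label{sec:growth}

In this section and the next, $M$ is exact. For a limit cone $C$, let $0=d_0(C)<d_1(C)\le d_2(C)\le\dots$ be the degrees in Theorem \ref{thm:DS}(a), each repeated $\dim H_d(C)$ times. By orthogonality,
\begin{equation}\label{eq:exp}
\|F\|_r^2=\sum_dr^{2d}\|F_d\|_1^2 .
\end{equation}

\subsection{Rigidity of the degrees}

\begin{lemma}\label{lem:rigid}
The numbers $d_i:=d_i(C)$ do not depend on the limit cone $C$.
\end{lemma}

\begin{proof}
Fix $i$ and set
\[
\lambda_i(x,\rho):=\inf_{\mathcal P}\ \sup_{f\in \mathcal P\setminus\{0\}}\ \log_2\frac{\|f\|_{x,2\rho}}{\|f\|_{x,\rho}},
\]
where $\mathcal P$ ranges over the $(i+1)$-dimensional spaces of square integrable holomorphic functions on $B_{2\rho}(x)$. By \eqref{eq:exp}, the same quantity on a limit cone $C$ equals $d_i(C)$. We claim that
\begin{equation}\label{eq:lambda}
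(x_j,\rho_j)\to C\quad\Longrightarrow\quad\lambda_i(x_j,\rho_j)\to d_i(C).
\end{equation}
Approximating homogeneous functions by Theorem \ref{thm:DS}(b) gives $\limsup\lambda_i\le d_i(C)$. For the other inequality, take almost optimal spaces $\mathcal P_j$ with bases orthonormal for $\|\cdot\|_{x_j,\rho_j}$. These subconverge to functions on $B_2(o_C)$ which are orthonormal for $\|\cdot\|_1$, and the norm $\|\cdot\|_2$ does not increase in the limit. This proves \eqref{eq:lambda}.

The sequences $(x_j,\rho_j)$ and $(x_j,2\rho_j)$ have isomorphic limits. So \eqref{eq:lambda} and compactness show that $\lambda_i(x,2\rho)-\lambda_i(x,\rho)$ tends to $0$ uniformly over $\eps$-conical pairs as $\eps\to0$.

Now suppose that $(x_j,\rho_j)\to C$ and $(x_j,2^{k_j}\rho_j)\to C'$, with integers $k_j\ge0$. If $d_i(C)\neq d_i(C')$, pick a transcendental number $\tau$ between them. The increments of $k\mapsto\lambda_i(x_j,2^k\rho_j)$ tend to $0$ uniformly, so there are $0\le l_j\le k_j$ with $\lambda_i(x_j,2^{l_j}\rho_j)\to\tau$. By \eqref{eq:lambda}, $\tau$ is a degree on some limit cone. This contradicts Theorem \ref{thm:DS}(a), so $d_i(C)=d_i(C')$.

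Every asymptotic cone is, up to a dilation, a limit along dyadic radii. Taking $x_j=o$ we see that all asymptotic cones have the same degrees. For an arbitrary conical sequence we may take $k_j$ so large that $(1+\dist(o,x_j))/(2^{k_j}\rho_j)\to0$, and then $C'$ is an asymptotic cone.
\end{proof}

We write $\cS:=\{d_i:i\ge0\}$ and $\nu(d):=\#\{i:d_i\le d\}$.

\begin{lemma}\label{lem:three}
For every $a>0$ with $a\notin\cS$ there is $\eps>0$ with the following property. If $(x,\rho)$ is $\eps$-conical and $f$ is holomorphic on $B_{4\rho}(x)$, then
\[
\|f\|_{x,4\rho}\le2^a\|f\|_{x,2\rho}\quad\Longrightarrow\quad\|f\|_{x,2\rho}\le2^a\|f\|_{x,\rho}.
\]
In particular, for such pairs,
\begin{equation}\label{eq:doub}
\|f\|_{x,2\rho}\le2^a\|f\|_{x,\rho}\qquad\text{for all }f\in R_{<a}.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise we get a holomorphic function $F$ on the ball $B_4(o_C)$ of a limit cone, with $\|F\|_2=1$, $\|F\|_4\le2^a$ and $\|F\|_1\le2^{-a}$. By \eqref{eq:exp},
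\[
\sum_{d\in\cS}\big(4^{d-a}+4^{a-d}-2\big)\|F_d\|_2^2=4^{-a}\|F\|_4^2+4^a\|F\|_1^2-2\le0 .
\]
All coefficients on the left are positive, so $F=0$, a contradiction.

If \eqref{eq:doub} fails for some $f$ at $(x,\rho)$, then by the first part it fails at $(x,2^k\rho)$ for every $k\ge0$. Thus $\|f\|_{x,2^k\rho}\ge2^{ak}\|f\|_{x,\rho}>0$, and $f\notin R_{<a}$.
\end{proof}

\subsection{Uniform estimates on the filtered ring}

\begin{prop}\label{prop:basis}
We have $\dim R_d=\nu(d)$ for all $d\ge0$. Moreover, let $(x_j,\rho_j)\to C$ and $D\ge0$. Let $(e^j_i)_{0\le i<\nu(D)}$ be bases of $R_D$, orthonormal for $\|\cdot\|_{x_j,\rho_j}$, with $e_i^j\in R_{d_i}$. Then, along a subsequence, $e_i^j\to e_i\in H_{d_i}(C)$ locally uniformly, and $(e_i)$ is an orthonormal basis of $\bigoplus_{d\le D}H_d(C)$.
\end{prop}

\begin{proof}
Let $f_j\in R_d$ with $\|f_j\|_{x_j,\rho_j}=1$. By \eqref{eq:doub}, a subsequence converges to a holomorphic function $F$ on $C$ with $\|F\|_{2^k}\le2^{ak}$ for all $k\ge0$ and all $a>d$. By \eqref{eq:exp}, $F\in\bigoplus_{d'\le d}H_{d'}(C)$. Orthonormal families converge to orthonormal families, so $\dim R_d\le\nu(d)$.

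For the reverse inequality take $a>d$ with $(d,a]\cap\cS=\emptyset$. Fix $\rho_0$ such that Lemma \ref{lem:three} applies to $(o,\rho_0)$. By \eqref{eq:lambda}, for large $k$ there is a $\nu(d)$-dimensional space $\mathcal P_k$ of holomorphic functions on $B_{2^{k+1}\rho_0}(o)$ such that
\[
\|f\|_{o,2^{l+1}\rho_0}\le2^a\|f\|_{o,2^l\rho_0}\qquad\text{for all }f\in\mathcal P_k
\]
holds with $l=k$. By Lemma \ref{lem:three} it holds for all $0\le l\le k$. Bases of $\mathcal P_k$ orthonormal for $\|\cdot\|_{o,\rho_0}$ therefore subconverge to $\nu(d)$ independent elements of $R_a$. So $\dim R_a=\nu(d)$ for all $a>d$ close to $d$, and these spaces coincide with their intersection $R_d$.

Finally, for each $d\le D$ the limits $e_i$ with $i<\nu(d)$ are orthonormal in $\bigoplus_{d'\le d}H_{d'}(C)$, so they span this space. Each $e_i$ is then orthogonal to all lower degrees, hence homogeneous.
\end{proof}

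For $d\in\cS$ and $f\in R_d$ consider the quotient norm on $R_d/R_{<d}$,
\[
[f]_{d;x,\rho}:=\inf_{h\in R_{<d}}\|f+h\|_{x,\rho}.
\]
We abbreviate $\|f\|:=\|f\|_{o,1}$ and $[f]_d:=[f]_{d;o,1}$. Let $V_d$ be the orthogonal complement of $R_{<d}$ in $R_d$ for $\|\cdot\|$. Every $f\in R_D$ decomposes as $f=\sum_{d\le D}f_d$ with $f_d\in V_d$.

\begin{cor}\label{cor:quot}
Let $D\ge0$.
\begin{itemize}
\item[(i)] For every $\eta>0$ there is $\eps>0$ such that, for all $\eps$-conical $(x,\rho)$, all $d\in\cS\cap[0,D]$ and all $f\in R_d$,
\[
2^{d-\eta}[f]_{d;x,\rho}\le[f]_{d;x,2\rho}\le2^{d+\eta}[f]_{d;x,\rho}.
\]
\item[(ii)] As $\rho\to\infty$ we have, uniformly in $f$,
\begin{align}
[f]_{d;o,\rho}&=\rho^{d+o(1)}[f]_d&&\text{for }f\in R_d,\ d\in\cS\cap[0,D],\label{eq:o1}\\
\|f\|_{o,\rho}&=\rho^{o(1)}\sum_{d\le D}\rho^d\|f_d\|&&\text{for }f\in R_D.\label{eq:o2}
\end{align}
\end{itemize}
\end{cor}

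\begin{proof}
Along any convergent conical sequence, the Gram matrix of the basis $(e^j_i)$ for $\|\cdot\|_{x_j,2\rho_j}$ subconverges to $\operatorname{diag}(4^{d_i})$. This gives (i) by contradiction. Iterating (i) at $x=o$ gives \eqref{eq:o1}.

The upper bound in \eqref{eq:o2} follows from the definition of $R_d$, since these spaces are finite dimensional. For the lower bound, let $f_d$ be the top component of $f$. By \eqref{eq:o1},
\[
\rho^d\|f_d\|\le\rho^{o(1)}[f]_{d;o,\rho}\le\rho^{o(1)}\|f\|_{o,\rho}.
\]
The upper bound then gives $\|f-f_d\|_{o,\rho}\le\rho^{o(1)}\|f\|_{o,\rho}$, and we conclude by induction on $d$.
\end{proof}

\section{The volume gap at infinity}\label{sec:gap}

\subsection{Derivations of negative degree}

A $\C$-linear derivation $X$ of $R$ is called \emph{negative} if $XR_d\subset R_{<d}$ for all $d\in\cS$.

\begin{prop}\label{prop:der}
If $R$ has a nonzero negative derivation, then $M$ splits a line.
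\end{prop}

\begin{proof}
By Theorem \ref{thm:DS}(c), such a derivation $X$ is given by a holomorphic vector field $\xi\not\equiv0$ on $M$. Choose $\rho_j\to\infty$ along which
\[
\sigma:=\limsup_{\rho\to\infty}\frac{\log\sup_{B_\rho(o)}|\xi|}{\log\rho}
\]
is attained, and such that $(o,\rho_j)\to C$. We show that $\sigma<1$.

Pick a regular point $p\in B_{1/2}(o_C)$. Since $C$ is affine, there are $D$ and $F_1,\dots,F_n\in\bigoplus_{d\le D}H_d(C)$ with independent differentials at $p$. By Proposition \ref{prop:basis} they are limits of functions $f^j_1,\dots,f^j_n\in R_D$ with $\|f^j_l\|_{o,8\rho_j}\le c$. Here and below, constants are independent of $j$. Let $\gamma>0$ be the smallest gap between elements of $\cS\cap[0,D]$. Since $X$ is negative, \eqref{eq:o2} and \eqref{eq:mv} give
\begin{equation}\label{eq:Xf}
\sup_{B_{4\rho_j}(o)}|\xi f^j_l|\le c\,\|Xf^j_l\|_{o,8\rho_j}\le\rho_j^{-\gamma+o(1)}.
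\end{equation}

This bounds $\xi$ near $p$. To reach the part of the ball close to the singular set of $C$, we use subharmonicity. In this paragraph balls and norms refer to the metric $\rho_j^{-2}g$, and balls are centered at $o$. Put
\[
G_j:=|df^j_1\wedge\dots\wedge df^j_n|.
\]
By \eqref{eq:mv} we have $|df^j_l|\le c$ and $G_j\le c_1$ on $B_4$. By smooth convergence on the regular set, $G_j(p_j)\ge c_2>0$ at points $p_j\to p$. Cramer's rule and \eqref{eq:Xf} yield
\[
|\xi|\,G_j\le c_1\tau_j\quad\text{on }B_4,\qquad\text{with }\tau_j=\rho_j^{-\gamma+o(1)}.
\]
Since $\ric=0$, the logarithm of the norm of a holomorphic vector field, or of a holomorphic $n$-form, is subharmonic. So $w:=\log(c_1/G_j)\ge0$ is superharmonic on $B_4$, while $u:=\max\{\log(|\xi|/\tau_j),0\}$ is continuous and subharmonic, and $u\le w$. Take a smooth domain with $B_2\subset\Omega\Subset B_3$, and let $h$ be harmonic in $\Omega$ with $h=u$ on $\partial\Omega$. Then $0\le u\le h\le w$ in $\Omega$. The Harnack inequality \cite{CY} gives
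\[
\sup_{B_1}u\le\sup_{B_1}h\le c\,h(p_j)\le c\log(c_1/c_2).
\]

In the original metric this reads $\sup_{B_{\rho_j}(o)}|\xi|\le\rho_j^{1-\gamma+o(1)}$. Hence $\sigma\le1-\gamma$.

Let $Y:=\operatorname{Re}\xi$, and let $J$ be the complex structure. The fields $Y$ and $JY$ are real holomorphic, so their dual $1$-forms are harmonic, because $\ric=0$. They have growth order $\sigma<1$, so they are closed by Theorem \ref{thm:Chiu}(a). Thus $A:=\nabla Y$ and $JA$ are both symmetric. Since $A$ commutes with $J$, we get $JA=(JA)^T=-AJ=-JA$. Therefore $A=0$, and $Y$ is a nonzero parallel vector field.
\end{proof}

\subsection{The multiplication table}

For $D\in\cS$ let $U_D$ be the unipotent group of linear maps $u:R_D\to R_D$ with $(u-\mathrm{id})R_d\subset R_{<d}$ for all $d\in\cS\cap[0,D]$. It acts on the right on
\[
W_D:=\bigoplus_{a,b\in\cS,\ a+b\le D}\operatorname{Hom}(R_a\otimes R_b,R_{a+b}),\qquad(\beta\cdot u)(f,f'):=u^{-1}\beta(uf,uf').
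\]
The product of functions defines an element $\mu_D\in W_D$. All norms on $W_D$ and on spaces of linear maps are those induced by $\|\cdot\|$.

\begin{prop}\label{prop:loj}
Assume that $M$ does not split a line, and let $D_0\in\cS$. Then there are $D\in\cS$ with $D\ge D_0$, and $c,L>0$, such that
\[
\|u^{-1}f\|\le c\,(1+|\mu_D\cdot u|)^L\|f\|\qquad\text{for all }u\in U_D,\ f\in R_{D_0}.
\]
\end{prop}

\begin{proof}
The stabilizer of $\mu_D$ is an algebraic subgroup of a unipotent group, so it is the exponential of its Lie algebra $\mathfrak h_D$. The latter consists of the linear maps $X:R_D\to R_D$ with $XR_d\subset R_{<d}$ and
\[
X(ff')=(Xf)f'+f(Xf')\qquad\text{for }f\in R_a,\ f'\in R_b,\ a+b\le D.
\]
Restriction gives linear maps $\mathfrak h_{D'}\to\mathfrak h_D$ for $D'\ge D$. By finite dimensionality their images stabilize, as $D'\to\infty$, to a subspace $\mathfrak h_D^\infty$. The restrictions $\mathfrak h^\infty_{D'}\to\mathfrak h_D^\infty$ are onto. So every element of $\mathfrak h^\infty_{D_0}$ extends to a negative derivation of $R$, and Proposition \ref{prop:der} gives $\mathfrak h^\infty_{D_0}=0$.

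Hence there is $D\ge D_0$ such that the stabilizer of $\mu_D$ acts trivially on $R_{D_0}$. The matrix entries of $(u|_{R_{D_0}})^{-1}$ are then regular functions on $U_D$, invariant under left multiplication by the stabilizer. Apply Lemma \ref{lem:unip} to them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

Suppose that the statement fails for $\eps=\delta=1/j$ and $s_0=j$. We obtain points $x_j$ with $s_j:=\dist(o,x_j)\to\infty$, and radii $r_j\le s_j^{1/j}$ with $\Theta(x_j,r_j)<\theta+1/j$. Put $\rho_j:=s_j^{1/j}\log s_j$. Then
\[
(x_j,\rho_j)\ \text{is conical},\qquad\rho_j=s_j^{o(1)}.
\]
We write $A\lesssim B$ if $A\le s_j^{o(1)}B$, uniformly in the functions involved, and $A\approx B$ if $A\lesssim B\lesssim A$. We abbreviate $\|\cdot\|_{(j)}:=\|\cdot\|_{x_j,\rho_j}$.

\medskip\noindent\emph{Step 1: some function is large at $x_j$.}
Along a subsequence $(o,s_j)\to C$, and $x_j$ converges to a point $p\in C$ at distance $1$ from the vertex. The coordinate ring separates $p$ from $o_C$. So there are $D_0\in\cS\setminus\{0\}$ and $F\in H_{D_0}(C)$ with $F(p)\ne0$. By Proposition \ref{prop:basis}, $F$ is the limit of functions $f^j\in R_{D_0}$. Since $F(o_C)=0$, we may assume $f^j(o)=0$. The gradient bound in \eqref{eq:mv} at scale $s_j$ gives $\|f^j\|\le c/s_j$, while $f^j(x_j)\to F(p)$. Thus, for some $c'>0$ and large $j$,
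\begin{equation}\label{eq:large}
|f^j(x_j)|\ge c's_j\|f^j\|>0 .
\end{equation}
We now fix $D$ as in Proposition \ref{prop:loj} for this $D_0$.

\medskip\noindent\emph{Step 2: comparison of the quotient norms.}
We claim that
\begin{equation}\label{eq:comp}
[f]_{d;x_j,\rho_j}\approx[f]_d\qquad\text{for }f\in R_d,\ d\in\cS\cap[0,D].
\end{equation}
Choose an integer $k_j$ such that $t_j:=2^{k_j}\rho_j\in[s_j,2s_j)$. Then $B_{t_j}(x_j)\subset B_{2t_j}(o)$ and $B_{t_j}(o)\subset B_{2t_j}(x_j)$. By \eqref{eq:incl} and \eqref{eq:doub}, the norms $\|\cdot\|_{x_j,t_j}$ and $\|\cdot\|_{o,t_j}$ are equivalent on $R_D$, with constants independent of $j$. The same then holds for the quotient norms. Apply Corollary \ref{cor:quot}(i) $k_j$ times at the point $x_j$, with $\eta\to0$ as $j\to\infty$. Since $k_j=O(\log s_j)$, we obtain, using also \eqref{eq:o1},
\[
[f]_{d;x_j,\rho_j}\approx\Big(\frac{\rho_j}{t_j}\Big)^d[f]_{d;x_j,t_j}\approx\Big(\frac{\rho_j}{t_j}\Big)^d[f]_{d;o,t_j}\approx\rho_j^d\,[f]_d\approx[f]_d .
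\]

\medskip\noindent\emph{Step 3: a unipotent change of basis.}
For $f\in V_d$, let $u_jf$ be the element of $f+R_{<d}$ that is orthogonal to $R_{<d}$ for $\|\cdot\|_{(j)}$. This defines $u_j\in U_D$. The spaces $u_jV_d$ are mutually orthogonal for $\|\cdot\|_{(j)}$. So \eqref{eq:comp} gives
\begin{equation}\label{eq:iso}
\|u_jf\|_{(j)}^2=\sum_{d\le D}[f_d]_{d;x_j,\rho_j}^2\approx\sum_{d\le D}\|f_d\|^2=\|f\|^2\qquad\text{for }f\in R_D.
\end{equation}
By \eqref{eq:mv} and \eqref{eq:doub},
\begin{equation}\label{eq:sup}
\sup_{B_{\rho_j}(x_j)}|f|\le c\,\|f\|_{(j)}\qquad\text{for }f\in R_D .
\end{equation}
Hence, for $f\in R_a$ and $f'\in R_b$ with $a+b\le D$,
\[
\big\|u_j^{-1}\big((u_jf)(u_jf')\big)\big\|\lesssim\|(u_jf)(u_jf')\|_{(j)}\le c\,\|u_jf\|_{(j)}\|u_jf'\|_{(j)}\lesssim\|f\|\,\|f'\| .
\]
In other words, $|\mu_D\cdot u_j|\lesssim1$.

\medskip\noindent\emph{Step 4: conclusion.}
The exponent $L$ in Proposition \ref{prop:loj} does not depend on $j$. Therefore $\|u_j^{-1}f\|\lesssim\|f\|$ for all $f\in R_{D_0}$. By \eqref{eq:sup} and \eqref{eq:iso},
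\[
|f^j(x_j)|\le c\,\|f^j\|_{(j)}\lesssim\|u_j^{-1}f^j\|\lesssim\|f^j\| .
\]
This contradicts \eqref{eq:large}.\qed

\begin{proof}[Proof of Corollary \ref{cor:split}]
Translations show that (i) implies (ii). The isometry group acts properly, so under (ii) it has an unbounded orbit. Then $M$ is one of its own limits at infinity. Every limit at infinity has asymptotic volume ratio at least $\theta$, so (iii) follows. Finally, if $M$ does not split a line, Theorem \ref{thm:gap} and volume convergence show that all balls about the base point of a limit at infinity have volume ratio at least $\theta+\eps$. Hence (iii) fails.
\end{proof}

\section{Main isoperimetric existence results}\label{sec:exist}

\subsection{Proof of Theorem \ref{thm:main}}

Let $m=2n$ be the real dimension. If $N$ is a point, then $M=\R^m$ and there is nothing to prove. Otherwise, the parallel vector fields of $M=\R^k\times N$ are exactly the constant fields tangent to $\R^k$. They form a $J$-invariant space, so $N$ is a K\"ahler factor. In particular $N$ is an exact Calabi--Yau manifold. Fubini's theorem and the monotonicity of $\Theta$ give
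\begin{equation}\label{eq:prod}
\AVR(N)=\AVR(M)=\theta,\qquad\Theta_M((t,y),r)\ge\Theta_N(y,r).
\end{equation}

Let $\eps,\delta,s_0$ be given by Theorem \ref{thm:gap} for $(N,o)$. If $y_j$ diverges in $N$, then for each fixed $r$ we have $\Theta_M((0,y_j),r)\ge\theta+\eps$ for large $j$. By volume convergence, every limit of $M$ along $(0,y_j)$ has asymptotic volume ratio at least $\theta+\eps$. Existence for large volumes now follows from Theorem \ref{thm:ABFP}(a).

It remains to locate the isoperimetric regions. We use the Brunn--Minkowski argument of \cite{BK} at a finite radius. Let $E$ be isoperimetric with volume $V$, let $x=(t,y)\in E$, and put $\ell:=C_0V^{1/m}$. By Theorem \ref{thm:ABFP}(c), $E$ can be approximated in volume and in perimeter by smooth sets $E'\subset B_{2\ell}(x)$. Fix $\Lambda>0$. For $s\in(0,1)$, the $s$-intermediate points between $E'$ and $B_{\Lambda\ell}(x)$ lie within distance $s(\Lambda+2)\ell$ of $E'$. By the Brunn--Minkowski inequality \cite{CMS}, this neighborhood of $E'$ has volume at least
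\[
\big((1-s)\vol(E')^{1/m}+s\vol(B_{\Lambda\ell}(x))^{1/m}\big)^m .
\]
Differentiating at $s=0$ and letting $E'\to E$, we find
\[
\frac{I(V)}{V^{1-1/m}}\ge\frac m{\Lambda+2}\Big(\Lambda\big(v_m\Theta_M(x,\Lambda\ell)\big)^{1/m}-C_0^{-1}\Big).
\]
Fix $\Lambda$ so large that the right-hand side, with $\theta+\eps$ in place of $\Theta_M(x,\Lambda\ell)$, exceeds $m(\theta v_m)^{1/m}$. By Theorem \ref{thm:ABFP}(b), we must have $\Theta_M(x,\Lambda\ell)<\theta+\eps$ when $V$ is large. Then \eqref{eq:prod} and Theorem \ref{thm:gap} give
\[
\dist_N(o,y)\le\max\big\{s_0,(\Lambda C_0V^{1/m})^{1/\delta}\big\}.
\]
This is at most $V^\alpha$ with $\alpha:=2/(m\delta)$, once $V_0$ is large enough.\qed

\subsection{Proof of Theorem \ref{thm:hk}}

This case is a short consequence of Theorem \ref{thm:Chiu} and of the three circles construction of harmonic functions in \cite{Ding}.

Let $J_1,J_2$ and $J_3=J_1J_2$ be the complex structures. The Hessian $S$ of a function that is pluriharmonic for $J_l$ satisfies $S(J_l\cdot,J_l\cdot)=-S$. If this holds for $l=1,2$, then $S(J_3\cdot,J_3\cdot)=S$. So a function that is pluriharmonic for all three structures has vanishing Hessian.

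By Theorem \ref{thm:Chiu}(b), a nonzero homogeneous harmonic function of degree $d<2$ on an asymptotic cone therefore has vanishing Hessian on the regular set. Differentiating twice along a ray gives $d\in\{0,1\}$. In particular $3/2$ is not the degree of such a function on any asymptotic cone. Harmonic functions on these cones have orthogonal expansions into homogeneous ones, and limits of harmonic functions are harmonic \cite{Ding}. The proof of Lemma \ref{lem:three} thus yields $\rho_0$ such that, for $\rho\ge\rho_0$ and $u$ harmonic on $B_{4\rho}(o)$,
\begin{equation}\label{eq:hk}
\|u\|_{o,4\rho}\le2^{3/2}\|u\|_{o,2\rho}\quad\Longrightarrow\quad\|u\|_{o,2\rho}\le2^{3/2}\|u\|_{o,\rho}.
\end{equation}

Suppose that an asymptotic cone splits a line. We may assume that it arises along radii $\rho_j=2^{k_j}\rho_0$. Its linear coordinate is the limit of harmonic functions $u_j$ on $B_{4\rho_j}(o)$ \cite{CC}, and we may take $u_j(o)=0$. The ratio $\|u_j\|_{o,2\rho_j}/\|u_j\|_{o,\rho_j}$ tends to $2$. By \eqref{eq:hk}, for large $j$ we get
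\[
\|u_j\|_{o,2^k\rho_0}\le2^{3k/2}\|u_j\|_{o,\rho_0}\qquad\text{for }0\le k\le k_j .
\]
So $u_j/\|u_j\|_{o,\rho_0}$ subconverges to a harmonic function $u\not\equiv0$ on $M$, with $u(o)=0$ and growth order at most $3/2$. By Theorem \ref{thm:Chiu}(a), $u$ is pluriharmonic for $J_1,J_2,J_3$. Hence $\nabla u$ is parallel and nonzero, and $M$ splits a line.

For the last assertion write $M=\R^k\times N$, where $N$ does not split a line. The space of parallel vector fields is invariant under each $J_l$. So $N$ is a point, or it is hyperk\"ahler with Euclidean volume growth. In the latter case no asymptotic cone of $N$ splits a line, by the first part, and Theorem \ref{thm:ABFP}(a) applies.\qed

\end{document}
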